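\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbf{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Spreading speeds of KPP-type nonlocal dispersal]{Spreading speeds of KPP-type nonlocal dispersal: a proof by one subsolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liang and Zhou bounded the spreading speeds of a nonlocal KPP equation in a general heterogeneous medium in terms of two generalized principal eigenvalues. Their proof of the lower bound goes through homogenization and viscosity solutions. We derive it from the comparison principle and one explicit subsolution, a plateau with truncated Gaussian flanks, which gives the speed and the convergence to $1$ together. Two of their five assumptions on the kernel are not used.
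\end{abstract}

\keywords{Nonlocal dispersal, spreading speed, generalized principal eigenvalue, subsolution}

\maketitle

\section{Introduction}

This paper concerns the speed at which the state $1$ invades the state $0$ in the problem
\begin{equation}\label{eq}
\left\{
\begin{aligned}
&u_t(t,x)=\int_{\R}K(x,y)u(t,y)\,dy-b(x)u(t,x)+f(x,u),\quad t>0,\ x\in\R,\\
&u(0,x)=u_0(x).
\end{aligned}
\right.
\end{equation}
Here $K\ge0$, $b(x)=\int_\R K(x,y)\,dy$, the reaction $f$ is of KPP type, and $u_0$ has compact support. No periodicity or other recurrence in $x$ is assumed.

For the local equation $u_t=u_{xx}+f(u)$, the question goes back to Fisher \cite{F} and Kolmogorov, Petrovsky and Piskunov \cite{KPP}. Aronson and Weinberger \cite{AW} showed that compactly supported data spread at a definite speed. Periodic media were treated by G\"artner and Freidlin \cite{GF}, and in an abstract setting by Weinberger \cite{W}. In a general medium a single speed need not exist. Berestycki and Nadin \cite{BN1,BN2} used generalized principal eigenvalues to define two speeds $\underline\omega$ and $\overline\omega$ between which the invasion takes place. Liang and Zhou carried this theory over to lattice equations \cite{LZ2} and to \eqref{eq} \cite[Theorem 2.1]{LZ}.

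The difficult half of their theorem is the lower bound, which they prove by homogenization, following \cite{BN1}. They bound $\e\ln u(t/\e,x/\e)$ locally uniformly, show that its lower relaxed limit is a viscosity supersolution of a Hamilton--Jacobi obstacle problem, and estimate that limit by a Legendre transform. Three further arguments then give positivity of $u$ along rays, positivity between the rays, and convergence to $1$; see \cite[Sections 4.2 and 4.3]{LZ}. We know of no other route to the theorem in this generality.

In this paper we replace all these steps by one subsolution. If $\omega<\underline\omega$, then each decay rate $p>0$ has a test function $\phi_p$ for which $e^{-p(x-\omega t)}\phi_p(x)$ is a strict subsolution of the linearized equation for large $x$. A wide Gaussian runs slowly through all decay rates, so we multiply it at each point by the test function belonging to its local rate. This requires $\phi_p$ to be regular in $p$. The definition does not provide such regularity, but a partition of unity does, because the inequality is linear and strict. Finally, we give the Gaussian a flat top, whose height can be raised almost to $1$.

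Several ingredients have precedents. The product of a slowly varying exponential and a corrector is the WKB ansatz. It underlies the perturbed test function method of Evans \cite{E}, which \cite{BN1,LZ} apply to one exponent at a time. The construction closest to ours is that of Nadin and Rossi \cite[Section 4.1]{NR}. For a local equation that is periodic in space, they patch together finitely many subsolutions with neighbouring decay rates. Compactly supported subsolutions are a classical tool in spatially homogeneous or periodic media \cite{D,W}; for convolution kernels see also Xu, Li and Ruan \cite{XLR} and the recent work of Jin and Zhou \cite{JZ}. Finkelshtein and Tkachov \cite{FT} used Gaussian subsolutions to prove the hair-trigger effect. Our proof of the upper bound is the standard one, as in \cite{LZ}.

Section 2 states the theorem, Section 3 selects the test functions, and Section 4 contains the comparison arguments. No result from the papers above is used in the proofs.

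\section{Preliminary: Assumptions, definitions, main result}

The setting is that of \cite{LZ}. The datum $u_0:\R\to[0,1]$ is continuous and compactly supported, with $u_0(0)>0$. We write $r(x)=f_s'(x,0)$ and assume that $r$ is continuous, that $\sup_x\|f(x,\cdot)\|_{C^{1+\gamma}([0,1])}<\infty$ for some $\gamma\in(0,1]$, and that
\[
f(x,0)=f(x,1)=0,\qquad 0<\inf_{y\in\R}f(y,s)\le f(x,s)\le r(x)s\quad(0<s<1).
\]
It follows that, for some constant $C_f$,
\begin{gather}
f(x,s)\ge(r(x)-C_fs^\gamma)s\qquad(0\le s\le1),\label{f1}\\
\mu_\theta:=\inf\{f(x,s)/s:\ x\in\R,\ 0<s\le\theta\}>0\qquad(0<\theta<1).\label{f2}
\end{gather}
To see \eqref{f2}, note that $\inf r\ge2\inf f(\cdot,\frac12)>0$, so that \eqref{f1} handles small $s$. For the other values, use that $s\mapsto\inf_xf(x,s)$ is positive and Lipschitz on $(0,1)$. We extend $f$ by $0$ for $s\notin[0,1]$. Then $f$ is nonnegative, and Lipschitz in $s$ with a constant $\ell$ independent of $x$.

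Write $K\phi(x)=\int_\R K(x,y)\phi(y)\,dy$. Throughout, $K(x,y)\,dy$ may stand for a nonnegative measure in $y$, so the sums of Dirac masses considered in \cite{LZ} are included. For $p\in\R$ put
\[
L_p\phi(x)=\int_\R K(x,y)e^{p(y-x)}\phi(y)\,dy-b(x)\phi(x)+r(x)\phi(x).
\]
We need three assumptions on the kernel, and keep their labels from \cite{LZ}.
\begin{itemize}
\item[(K1)] $K$ maps bounded continuous functions to continuous functions, and $x\mapsto\int_\R K(x,y)e^{p(y-x)}dy$ is bounded and continuous for each $p\in\R$.
\item[(K4)] $k(p):=\liminf_{|x|\to\infty}L_p1(x)>0$ for each $p\in\R$, and $k(\pm p)/p\to+\infty$ as $p\to+\infty$ and as $p\to0^+$.
\item[(K5)] $\sum_{n\ge0}t^nK^nu_0(x)/n!>0$ for all $t>0$ and $x\in\R$.
\end{itemize}
By (K1), $B:=\sup b$ is finite, and
\begin{equation}\label{mom}
\sup_{x\in\R}\int_\R K(x,y)e^{M|y-x|}\,dy<\infty\qquad\text{for every }M>0.
\end{equation}
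A solution of \eqref{eq} is a continuous function $u:[0,\infty)\times\R\to[0,1]$ that is $C^1$ in $t$ and satisfies \eqref{eq} pointwise.

\begin{defn}[\cite{LZ}, after \cite{BN1}]
Let $\mathcal A$ be the set of bounded, uniformly continuous functions on $\R$ with positive infimum, and let $I_R=(R,+\infty)$. The generalized principal eigenvalues of $L_p$ on $I_R$ are
\begin{align*}
\underline{\lambda_1}(p,R)&=\sup\{\lambda:\ L_p\phi\ge\lambda\phi\text{ on }I_R\text{ for some }\phi\in\mathcal A\},\\
\overline{\lambda_1}(p,R)&=\inf\{\lambda:\ L_p\phi\le\lambda\phi\text{ on }I_R\text{ for some }\phi\in\mathcal A\}.
\end{align*}
Both are monotone in $R$. Denote their limits as $R\to+\infty$ by $\underline H(p)$ and $\overline H(p)$, and set
\[
\underline\omega=\inf_{p>0}\frac{\underline H(-p)}{p},\qquad
\overline\omega=\inf_{p>0}\frac{\overline H(-p)}{p}.
\]
\end{defn}

We prove the following theorem of Liang and Zhou.

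\begin{thm}\label{main}
Assume {\rm(K1)} and {\rm(K4)}, and let $u$ solve \eqref{eq}.
\begin{itemize}
\item[1)] If $\omega>\overline\omega$, then $\displaystyle\lim_{t\to+\infty}\sup_{x\ge\omega t}|u(t,x)|=0$.
\item[2)] If {\rm(K5)} holds and $0\le\omega<\underline\omega$, then $\displaystyle\lim_{t\to+\infty}\sup_{0\le x\le\omega t}|u(t,x)-1|=0$.
\end{itemize}
\end{thm}

\begin{rem}
Part 2 is stated in \cite{LZ} under two more assumptions: a uniform tail condition (K2), which follows from \eqref{mom}, and a quantitative positivity condition (K3). The two infima are written there as minima; we do not need them to be attained. The coefficient $-b+r$ in $L_p$ is the one given by linearizing \eqref{eq} and used in \cite[Section 4]{LZ}. The opposite sign of $r$ in \cite[Section 2]{LZ} is a misprint.
\end{rem}

\section{Properties of the eigenvalues and their test functions}

From now on (K1) and (K4) are in force. The first lemma serves only to exclude nonpositive speeds in part 1.

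\begin{lemma}\label{sign}
We have $\overline H\ge k$, and hence $\overline\omega\ge0$.
\end{lemma}

\begin{proof}
Let $\phi\in\mathcal A$ satisfy $L_p\phi\le\lambda\phi$ on $I_R$. Take $x_n\to+\infty$ in $I_R$ with $\phi(x_n)\to\liminf_{x\to+\infty}\phi(x)>0$. Then
\[
\big(\lambda-L_p1(x_n)\big)\phi(x_n)\ge\int_\R K(x_n,y)e^{p(y-x_n)}\big(\phi(y)-\phi(x_n)\big)\,dy.
\]
We have $\phi(y)-\phi(x_n)\ge-o(1)$ uniformly for $y\ge x_n/2$, and the integral over $y<x_n/2$ is $O(e^{-x_n/2})$ by \eqref{mom}. So the right side is at least $-o(1)$, and $\lambda\ge k(p)$.
\end{proof}

The second lemma chooses test functions that depend smoothly on the decay rate. We write $p^+=\max\{p,0\}$.

\begin{lemma}\label{glue}
Let $0\le\omega<\underline\omega$. There are constants $P,\eta>0$ and $R>\omega$, and functions $\phi_p\in\mathcal A$ $(p\in\R)$, such that, with
\[
E(p,x):=\frac{L_{-p}\phi_p(x)}{\phi_p(x)}-\omega p^+,
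\]
the following hold.
\begin{itemize}
\item[(i)] $\phi_p(x)$ is smooth in $p$, and $\ln\phi_p(x)$ and $\partial_p\ln\phi_p(x)$ are bounded on $\R^2$. Moreover $\phi_p\equiv1$ for all $p$ outside a compact subset of $(0,P)$.
\item[(ii)] The map $p\mapsto E(p,\cdot)$ is continuous in the supremum norm.
\item[(iii)] $E(p,x)\ge\eta$ if $0<|p|\le P$ and $x\sgn p>R$.
\item[(iv)] $E(\pm P,x)\ge r(x)+1$ if $|x|>R$.
\end{itemize}
\end{lemma}

\begin{proof}
Use (K4) to fix $P>0$ with $k(\pm P)>\omega P+\sup r+1$. For $\psi\in\mathcal A$ let
\[
U_\psi=\Big\{p\in\R:\ \liminf_{x\to+\infty}\,(L_{-p}\psi-\omega p\psi)(x)>0\Big\}.
\]
By \eqref{mom} and the mean value theorem, $p\mapsto L_{-p}\psi$ is continuous in the supremum norm, so $U_\psi$ is open. These sets cover $(0,+\infty)$, because $\underline H(-p)>\omega p$ for $p>0$. The set $U_1$ contains $0$ and $P$, so $S=[0,P]\setminus U_1$ is a compact subset of $(0,P)$.

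Take a finite partition of unity on $S$. That is, choose $\psi_1,\dots,\psi_n\in\mathcal A$ and nonnegative $\chi_j\in C_c^\infty(U_{\psi_j}\cap(0,P))$ such that $\chi_0:=1-\sum_{j=1}^n\chi_j$ is nonnegative and vanishes on $S$. Put $\psi_0\equiv1$ and
\[
\phi_p=\sum_{j=0}^n\chi_j(p)\psi_j.
\]
Then (i) and (ii) hold, and (iv) holds for all large $R$ by the choice of $P$.

If $p\in[0,P]$, then $p\in U_{\psi_j}$ for every $j$ with $\chi_j(p)>0$. Since $L_{-p}$ is linear, this gives $\liminf_{x\to+\infty}E(p,x)>0$. If $p\in[-P,0]$, then $\liminf_{x\to-\infty}E(p,x)\ge k(-p)>0$. In either case $E(p,\cdot)$ has a positive lower bound on a half-line. By (ii), half of that bound holds on the same half-line for all nearby $p$. The compactness of $[0,P]$ and $[-P,0]$ now gives (iii) for some $\eta>0$ and all large $R$.
\end{proof}

\section{Proof of the spreading property}

Write $\F[v]=Kv-bv+f(x,v)-v_t$, so that $\F[u]=0$.

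\subsection{The first part of Theorem \ref{main}}

We use the comparison principle in the following form.

\begin{lemma}\label{comp}
Let $v_1,v_2$ be bounded and continuous on $[0,\infty)\times\R$ and locally Lipschitz in $t$, with $v_1(0,\cdot)\le v_2(0,\cdot)$. Suppose that $\F[v_1]\ge\F[v_2]$ at $(t,x)$ for each $x$ and almost every $t$ such that $v_1(t,x)>v_2(t,x)$. Then $v_1\le v_2$.
\end{lemma}

\begin{proof}
Let $z=(v_1-v_2)^+$ and $m(t)=\sup_{[0,t]\times\R}z$, and fix $x$. For almost every $t$ with $z>0$ we have $z_t\le Kz+\ell z\le(B+\ell)m(t)$. For almost every $t$ with $z=0$ we have $z_t=0$. Hence $m(t)\le(B+\ell)\int_0^tm(s)\,ds$, and $m\equiv0$ by Gronwall's inequality.
\end{proof}

\begin{proof}[Proof of part 1 of Theorem \ref{main}]
Fix $c\in(\overline\omega,\omega)$. Then $c>0$ by Lemma \ref{sign}. There are $p>0$, $R\in\R$ and $\phi\in\mathcal A$ with $L_{-p}\phi\le cp\phi$ on $I_R$. Increase $R$ so that $u_0=0$ on $I_R$, and scale $\phi$ so that $\phi\ge e^{pR}$. Set
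\[
\psi(t,x)=e^{-p(x-ct)}\phi(x),\qquad v=\min\{1,\psi\}.
\]
Then $v=1$ for $x\le R$, and so $u_0\le v(0,\cdot)$. Where $u>v$ we have $\psi<1$ and $x>R$. There $v_t=\psi_t$, $Kv\le K\psi$ and $f(x,v)\le r\psi$, whence
\[
\F[v]\le e^{-p(x-ct)}(L_{-p}\phi-cp\phi)\le0=\F[u].
\]
Lemma \ref{comp} gives $u\le v$. Therefore $\sup_{x\ge\omega t}u(t,x)\le e^{-p(\omega-c)t}\sup\phi\to0$.
\end{proof}

\subsection{A Gaussian subsolution of the equation}

Fix $\omega\in[0,\underline\omega)$, and take $P,\eta,R,\phi_p$ and $E$ from Lemma \ref{glue}. Let $J_t=[-R,R+\omega t]$, and let $\pi_t(x)$ be the point of $J_t$ nearest to $x$. For $\e>0$ define
\[
q(t,x)=\e\big(x-\pi_t(x)\big),\qquad
W(t,x)=\exp\Big(-\frac{q(t,x)^2}{2\e}\Big)\,\phi_{q(t,x)}(x).
\]
Thus $W=1$ on $J_t$. Outside $J_t$ the first factor is a Gaussian with local decay rate $q$. Note that $x\sgn q>R$ wherever $q\ne0$.

\begin{lemma}\label{wkb}
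There is a constant $C$, independent of $\e$, such that for each $x$ and almost every $t$ with $p:=q(t,x)\in[-P,P]$,
\[
KW-bW-W_t\ge\big(E(p,x)-r(x)-C\e\big)W\quad\text{at }(t,x).
\]
\end{lemma}

\begin{proof}
Let $\Lambda=\sup|\partial_p\ln\phi_p|$. We have $q_t=-\e\omega$ where $q>0$, and $q_t=0$ at almost every other time. Hence
\begin{equation}\label{time}
W_t\le(\omega p^++\Lambda\omega\e)W.
\end{equation}
Let $y\in\R$ and $h=y-x$. Since $\pi_t(x)\in J_t$, we have
\[
|q(t,y)|\le\e|y-\pi_t(x)|=|p+\e h|.
\]
Also $|q(t,y)-p|\le\e|h|$, so $\phi_{q(t,y)}(y)\ge e^{-\Lambda\e|h|}\phi_p(y)$. These two bounds and the inequality $e^{-s}\ge1-s$ give
\[
\frac{W(t,y)}{W(t,x)}\ge e^{-ph}\,\frac{\phi_p(y)}{\phi_p(x)}\Big(1-\frac{\e h^2}{2}-\Lambda\e|h|\Big).
\]
Integrate against $K(x,y)\,dy$. The terms containing $\e$ contribute $O(\e)$ uniformly in $x$ and $|p|\le P$, by \eqref{mom} and Lemma \ref{glue}(i). Thus
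\[
\frac{KW}{W}-b\ge\frac{L_{-p}\phi_p}{\phi_p}-r-O(\e).
\]
Together with \eqref{time}, this proves the lemma.
\end{proof}

We now cut off the tails of $W$ by subtracting a constant, and let the height grow slowly. For $\theta\in(0,1)$ and $\alpha>0$ put
\begin{equation}\label{sub}
w=\sigma(t)(W-\delta),\qquad\delta=e^{-P^2/(2\e)},\qquad\sigma(t)=\min\{\theta,\alpha e^{\e t}\}.
\end{equation}
Since $\phi_p\equiv1$ for $|p|\ge P$, we have $w\le0$ wherever $|q|\ge P$.

\begin{lemma}\label{subsol}
Fix $\theta\in(0,1)$. There is $\e_0>0$ such that, for all $\e\in(0,\e_0)$ and $\alpha>0$, we have $\F[w]\ge0$ for each $x$ and almost every $t$ with $w(t,x)>0$.
\end{lemma}

\begin{proof}
Let $\mu=\mu_\theta$ be as in \eqref{f2}, and note that $E(0,\cdot)=r$. By Lemma \ref{glue}(i), (ii) and (iv), there is $\rho\in(0,P/2)$ such that
\begin{align}
&\phi_p\equiv1\ \text{ and }\ E(p,x)\ge r(x)-\mu/2&&\text{if }|p|\le\rho,\ x\in\R,\label{top}\\
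&E(p,x)\ge r(x)+1/2&&\text{if }P-\rho\le|p|\le P,\ |x|>R.\label{edge}
\end{align}
Consider a point where $w>0$, and let $p=q(t,x)$, so that $|p|<P$. The operator $K-b$ annihilates constants, and $0\le\sigma'\le\e\sigma$. So Lemma \ref{wkb} gives, apart from a null set of times,
\[
\frac{\F[w]}{\sigma W}\ge Q-(C+1)\e,\qquad
Q:=E(p,x)-r(x)+\Big(1-\frac\delta W\Big)\frac{f(x,w)}{w}.
\]
It suffices to bound $Q$ below by a positive constant for small $\e$. In what follows, $o(1)$ refers to $\e\to0$ and is uniform in $t$, $x$ and $\alpha$. Since $\ln\phi_p$ is bounded,
\[
\frac\delta W=O\big(e^{-(P^2-p^2)/(2\e)}\big)=o(1)\qquad\text{if }|p|\le P-\rho.
\]

\emph{Case 1: $|p|\le\rho$.} Here $W\le1$, so $w\le\theta$. By \eqref{f2} and \eqref{top},
\[
Q\ge-\mu/2+(1-o(1))\mu=\mu/2-o(1).
\]

\emph{Case 2: $\rho<|p|\le P-\rho$.} Here $w\le W=O(e^{-\rho^2/(2\e)})=o(1)$, so $f(x,w)/w\ge r(x)-o(1)$ by \eqref{f1}. Since $r$ is bounded and $x\sgn p>R$, Lemma \ref{glue}(iii) gives
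\[
Q\ge E(p,x)-o(1)\ge\eta-o(1).
\]

\emph{Case 3: $P-\rho<|p|<P$.} Here $|x|>R$, and the last term of $Q$ is nonnegative. So $Q\ge1/2$ by \eqref{edge}.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

\begin{proof}[Proof of part 2 of Theorem \ref{main}]
The function $v=e^{Bt}u\ge0$ satisfies $v_t\ge Kv$, so $v(t,\cdot)\ge u_0+\int_0^tKv(s,\cdot)\,ds$. Iterating this inequality and using (K5), we get
\[
u(1,x)\ge e^{-B}\sum_{n\ge0}\frac{K^nu_0(x)}{n!}>0\qquad\text{for all }x\in\R.
\]

Fix $\theta\in(0,1)$ and $\e\in(0,\e_0)$, and let $w$ be given by \eqref{sub}. The function $w(0,\cdot)$ is at most $\alpha\sup W$, and it is nonpositive for $|x|\ge R+P/\e$. Since $u(1,\cdot)$ is positive and continuous, we can choose $\alpha>0$ so small that $w(0,\cdot)\le u(1,\cdot)$. Wherever $w(t,x)>u(t+1,x)$ we have $w(t,x)>0$. Lemmas \ref{subsol} and \ref{comp} therefore give
\[
u(t+1,x)\ge w(t,x)\qquad\text{for all }t\ge0,\ x\in\R.
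\]
For large $t$ the right side equals $\theta(1-\delta)$ on $J_t$. This interval contains $[0,\omega(t+1)]$, because $R>\omega$. Hence
\[
\liminf_{t\to+\infty}\ \inf_{0\le x\le\omega t}u(t,x)\ge\theta\big(1-e^{-P^2/(2\e)}\big).
\]
Let $\e\to0$ and then $\theta\to1$. Since $u\le1$, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} D. G. Aronson and H. F. Weinberger, \emph{Multidimensional nonlinear diffusion arising in population genetics}, Adv. Math. 30 (1978), 33--76.

\bibitem{BN1} H. Berestycki and G. Nadin, \emph{Spreading speeds for one-dimensional monostable reaction-diffusion equations}, J. Math. Phys. 53 (2012), 115619.

\bibitem{BN2} H. Berestycki and G. Nadin, \emph{Asymptotic spreading for general heterogeneous Fisher-KPP type equations}, Mem. Amer. Math. Soc. 280 (2022), no. 1381.

\bibitem{D} O. Diekmann, \emph{Run for your life. A note on the asymptotic speed of propagation of an epidemic}, J. Differential Equations 33 (1979), 58--73.

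\bibitem{E} L. C. Evans, \emph{The perturbed test function method for viscosity solutions of nonlinear PDE}, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989), 359--375.

\bibitem{FT} D. Finkelshtein and P. Tkachov, \emph{The hair-trigger effect for a class of nonlocal nonlinear equations}, Nonlinearity 31 (2018), 2442--2479.

\bibitem{F} R. A. Fisher, \emph{The wave of advance of advantageous genes}, Ann. Eugenics 7 (1937), 355--369.

\bibitem{GF} J. G\"artner and M. I. Freidlin, \emph{On the propagation of concentration waves in periodic and random media}, Soviet Math. Dokl. 20 (1979), 1282--1286.

\bibitem{JZ} Z. Jin and T. Zhou, \emph{Spreading speeds for nonlocal Fisher-KPP equations with time-dependent asymmetric kernels}, arXiv:2606.15226 (2026).

\bibitem{KPP} A. N. Kolmogorov, I. G. Petrovsky and N. S. Piskunov, \emph{\'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere et son application \`a un probl\`eme biologique}, Bull. Univ. \'Etat Moscou S\'er. Internat. A 1 (1937), 1--25.

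\bibitem{LZ} X. Liang and T. Zhou, \emph{Spreading speeds of KPP-type nonlocal dispersal in heterogeneous media}, arXiv:1807.06295 (2018).

\bibitem{LZ2} X. Liang and T. Zhou, \emph{Spreading speeds of KPP-type lattice systems in heterogeneous media}, arXiv:1809.08552 (2018).

\bibitem{NR} G. Nadin and L. Rossi, \emph{Transition waves for Fisher-KPP equations with general time-heterogeneous and space-periodic coefficients}, Anal. PDE 8 (2015), 1351--1377; arXiv:1603.00428.

\bibitem{W} H. F. Weinberger, \emph{On spreading speeds and traveling waves for growth and migration models in a periodic habitat}, J. Math. Biol. 45 (2002), 511--548.

\bibitem{XLR} W.-B. Xu, W.-T. Li and S. Ruan, \emph{Spatial propagation in nonlocal dispersal Fisher-KPP equations}, J. Funct. Anal. 280 (2021), 108957.

\end{thebibliography}

\end{document}
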